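\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Hi}{\mathscr H}
\newcommand{\Ki}{\mathscr K}
\newcommand{\Ti}{\mathscr T}
\newcommand{\F}{\mathcal F}
\newcommand{\To}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Twisted Hilbert spaces and interpolation]
{A twisted Hilbert space that does not come from interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a twisted Hilbert space which is not isomorphic to the derived space of any analytic family at a Hilbert space. Nor is it isomorphic, even locally, to a subspace of a quotient of a twisted Hilbert space generated by an interpolation couple or by a centralizer. In contrast, every twisted Hilbert space becomes the derived space of a family after adding a Hilbert space to it.
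\end{abstract}

\maketitle

\section{The problem under study}

A Banach space $Z$ is called a twisted Hilbert space if it is the middle term of an exact sequence
\begin{equation}\label{eq:th}
\begin{CD}
0@>>> \Ki @>\imath>> Z @>\pi>> \Hi @>>> 0
\end{CD}
\end{equation}
whose ends are Hilbert spaces. Enflo, Lindenstrauss and Pisier \cite{elp} showed that $Z$ need not be Hilbertian, that is, isomorphic to a Hilbert space, and Kalton and Peck \cite{kp} found the example that has become standard. Since the work of Rochberg and Weiss \cite{rw}, the usual way of making new examples has been to differentiate an interpolation scale at a point where it passes through a Hilbert space; see for instance \cite{cfg}. Kalton \cite{k92} proved a converse in the presence of a lattice structure: every centralizer on $L_2$ is obtained by interpolation, and for real centralizers two spaces suffice.

Arbitrary twisted Hilbert spaces are much less understood. The paper \cite{cg} of Cabello S\'anchez and Garc\'ia illustrates this well. They determine the diagonal operators that lift through all centralizers, while for lifting to all sequences (\ref{eq:th}) their necessary and their sufficient conditions are far apart. Behind that gap there is a structural question, which is the one we treat here. \emph{Does every twisted Hilbert space come from interpolation, or can it at least be assembled from spaces that do?}

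Since the answer is negative, we adopt a generous notion of interpolation. Scalars are complex throughout.

\begin{definition}
An analytic family is a Banach space $\F$ together with an operator $S:\F\To\F$ such that $\|Sf\|\geq\|f\|$ for all $f$. Its members and its derived space are
$$
X_\lambda=\F/(S-\lambda)\F\quad(|\lambda|<1),\qquad dX=\F/S^2\F.
$$
\end{definition}

We write $\delta_\lambda:\F\To X_\lambda$ for the quotient map. There is an exact sequence
\begin{equation}\label{eq:derived}
\begin{CD}
0@>>> X_0 @>\imath>> dX @>\pi>> X_0 @>>> 0,
\end{CD}
\end{equation}
where $\imath(\delta_0g)=Sg+S^2\F$ and $\pi(f+S^2\F)=\delta_0f$.

In practice $\F$ is an admissible space of analytic functions in the sense of \cite{km,cck}, and $S$ is multiplication by a conformal map $\varphi$ onto the disc vanishing at a chosen point $\theta$. Then $X_\lambda$ is the space of values at $\varphi^{-1}(\lambda)$ and $dX$ is the space of pairs $(f'(\theta),f(\theta))$. The main case is the Calder\'on space of a couple $(A_0,A_1)$, with $0<\theta<1$. There $X_0=[A_0,A_1]_\theta$ and, by vertical translation,
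\begin{equation}\label{eq:vertical}
X_{\varphi(\theta+it)}\text{ is isometric to }X_0\text{ for every real }t.
\end{equation}

\begin{definition}
A twisted Hilbert space comes from a family if it is isomorphic to $dX$ for some analytic family in which $X_0$ is Hilbertian. It comes from a couple if that family can be taken to be the one of an interpolation couple.
\end{definition}

Note that the isomorphism is not required to respect any exact sequence.

\begin{theorem}
There is a separable twisted Hilbert space $\Ti$ such that:
\begin{itemize}
\item[(a)] $\Ti$ does not come from a family.
\item[(b)] If $Z$ comes from a couple, then $\Ti$ is not isomorphic to a subspace of a quotient of $Z$. Moreover, for every $C$ some finite-dimensional subspace of $\Ti$ is not $C$-isomorphic to a subspace of a quotient of $Z$.
\end{itemize}
On the other hand, $Z\oplus\ell_2$ comes from a family for every separable, infinite-dimensional twisted Hilbert space $Z$.
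\end{theorem}

The last assertion is easy. It shows that (a) cannot be extended to subspaces and that (b) cannot be extended to families.

Two earlier results point in this direction. The sequence (\ref{eq:derived}) has zero Yoneda square, because of Rochberg's space $\F/S^3\F$ \cite{r,cck}, whereas Cabello S\'anchez, Castillo, Corr\^ea, Ferenczi and Garc\'ia \cite{ext2} found two sequences (\ref{eq:th}) with nonzero product. This excludes certain exact sequences, with a prescribed identification of their ends, but not their middle spaces. More recently, Castillo and Corr\^ea \cite{cc} constructed a twisted Hilbert space which is not isomorphic to its dual, and so is not generated by a centralizer. Lack of self-duality cannot give (b), since $Z$ is complemented in $Z\oplus Z^*$. In fact $\Ti$ is isomorphic to its dual.

Our method attaches a tuple of Hilbert space operators to each twisted Hilbert space. For spaces coming from a couple these are similar to restrictions of commuting normal operators, while for $\Ti$ they contain anticommuting matrices. Several ingredients are borrowed. The building blocks of $\Ti$ are chunked Kalton-Peck maps as in \cite{ext2}, and Lemma~\ref{lem:vanish} uses the Yoneda obstruction just mentioned. Testing subspaces of quotients with scalar matrices goes back to Kwapie\'n \cite{kw}, and the matrices used here are modelled on Feynman's clock \cite{f}. Anticommuting matrices are a classical means of separating bounded from completely bounded maps; see \cite{pa,pi}.

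\section{Kalton-Peck maps with anticommuting coefficients}

Let $\Hi^0$ be a dense subspace of $\Hi$. A homogeneous map $\phi:\Hi^0\To\Ki$ is quasilinear, with constant $Q$, if
$$
\|\phi(x+x')-\phi x-\phi x'\|\leq Q(\|x\|+\|x'\|).
$$
The completion of $\Ki\times\Hi^0$ under the quasinorm $\|y-\phi x\|+\|x\|$ is the space generated by $\phi$. It fits in a sequence (\ref{eq:th}) with $\imath(y)=(y,0)$ and $\pi(y,x)=x$, and its quasinorm is equivalent to a norm \cite{k78,kp}. We always fix such a norm.

For $k\geq1$ let $V_k=(\C^2)^{\otimes k}$ and consider the following matrices on $V_k$:
$$
c_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes 1^{\otimes(k-j)}\qquad(1\leq j\leq k).
$$
They are real and symmetric, $c_j^2=1$, and $c_ic_j=-c_jc_i$ for $i\neq j$. If $a=\sum_jt_jc_j$, then $aa^*+a^*a=2\sum_j|t_j|^2$. Hence
\begin{equation}\label{eq:cliff}
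\|a\|^2\leq2\sum_j|t_j|^2,\qquad\text{and}\qquad
\|a\xi\|^2=\sum_jt_j^2\,\|\xi\|^2\ \text{ if the $t_j$ are real.}
\end{equation}

Let $\Gamma$ be the disjoint union of the sets $\N^k$, for $k\geq1$. Whenever $\Ti$ is concerned, $\Hi$ is the $\ell_2$-sum of the spaces $\ell_2(\N^k;V_k)$, regarded as a space of functions on $\Gamma$, and $\Hi^0$ consists of the finitely supported ones. For $\gamma\in\N^k$ and $0\leq j\leq k$ put
$$
m_j^x(\gamma)=\sum\big\{\|x(\gamma')\|^2:\ \gamma'\in\N^k,\ \gamma'_i=\gamma_i\text{ for all }i\leq j\big\}.
$$
Define two homogeneous maps on $\Hi^0$ by
$$
(\Omega x)(\gamma)=\log_2\frac{\|x\|^2}{\|x(\gamma)\|^2}\;x(\gamma),\qquad
(\Phi x)(\gamma)=\sum_{j=1}^k\log_2\frac{m^x_{j-1}(\gamma)}{m^x_j(\gamma)}\;c_j\,x(\gamma),
$$
with the value zero where $x(\gamma)=0$. The first one is a vector-valued Kalton-Peck map.

\begin{lemma}\label{lem:ql}
$\Omega$ and $\Phi$ are quasilinear with constant $13$.
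\end{lemma}

\begin{proof}
We first check that for $0\leq a\leq1$ and $0<b\leq1$ one has
\begin{equation}\label{eq:elem}
a\ln^2\frac ab\leq4\,\frac{(\sqrt a-\sqrt b)^2}{\sqrt b}=8(\sqrt b-\sqrt a)+4\,\frac{a-b}{\sqrt b},
\end{equation}
the left-hand side being $0$ when $a=0$. With $r=\sqrt{a/b}$ the claim reads $\sqrt b\,r^2\ln^2r\leq(r-1)^2$. For $r\leq1$ it follows from $r|\ln r|\leq1-r$. For $r\geq1$ it follows from $\sqrt b\,r\leq1$ and $\sqrt r\ln r\leq r-1$.

Let $y:\Gamma\To[0,\infty)$ be finitely supported, with $\|x(\gamma)\|\leq y(\gamma)$ everywhere. On the support of $y$ put $\Lambda_y=\sum_j\log_2(m^y_{j-1}/m^y_j)\,c_j$. Fix $k$ and give $\N^k$ the measure $\mu$ with density $y^2$. The functions $f_j=m_j^x/m_j^y$ take values in $[0,1]$ and form a martingale for the filtration defined by the first $j$ coordinates. By (\ref{eq:cliff}),
$$
\sum_{\gamma\in\N^k}\|(\Phi x-\Lambda_yx)(\gamma)\|^2
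=\sum_{j=1}^k\int f_k\log_2^2\frac{f_j}{f_{j-1}}\,d\mu
=\sum_{j=1}^k\int f_j\log_2^2\frac{f_j}{f_{j-1}}\,d\mu,
$$
where the integrands are $0$ if $f_j=0$. Apply (\ref{eq:elem}) on $\{f_{j-1}>0\}$ with $a=f_j$ and $b=f_{j-1}$. The last term of (\ref{eq:elem}) has integral zero and the others telescope, so the sum is at most $8\mu(\N^k)/\ln^22$. Adding over $k$,
\begin{equation}\label{eq:central}
\|\Phi x-\Lambda_yx\|\leq\frac{\sqrt8}{\ln2}\,\|y\|_2.
\end{equation}
Given $x,x'$, use (\ref{eq:central}) for $x$, $x'$ and $x+x'$ with $y=\|x(\cdot)\|+\|x'(\cdot)\|$, and note that $3\sqrt8/\ln2<13$. For $\Omega$ argue in the same way on the whole of $\Gamma$, with the filtration that goes in one step from the trivial $\sigma$-algebra to the discrete one.
\end{proof}

\begin{definition}
Fix $0<\e\leq1/40$. We denote by $\Ti$ the twisted Hilbert space generated by $\Psi=\Omega+\e\Phi$.
\end{definition}

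Although it will not be needed, let us justify the remark on duality. Since $\Lambda_y$ is symmetric, (\ref{eq:central}) and its analogue for $\Omega$ give $|\langle\Psi x,x'\rangle-\langle x,\Psi x'\rangle|\leq C\|x\|\|x'\|$ for the bilinear pairing of $\Hi$. Thus the form $\langle y,x'\rangle-\langle x,y'\rangle$ defines an operator $\Ti\To\Ti^*$, which is an isomorphism by the five lemma.

\section{The operators attached to a twisted Hilbert space}

In this section $k$ is fixed. For $N\geq1$ let $\Sigma_N=\{0,1\}^N$ and consider the matrices on $\ell_2(\Sigma_N)=(\C^2)^{\otimes N}$ given by
$$
W_n=W^{\otimes n}\otimes1^{\otimes(N-n)}\quad(0\leq n\leq N),\qquad
W=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
$$
They are orthogonal and $W_n^2=1$. Each row and each column of $W_nW_{n+1}$ has exactly two nonzero entries, of modulus $2^{-1/2}$. Regard a function $f$ on $\{0,\dots,N\}\times\Sigma_N$ as a list of columns $f(0),\dots,f(N)$ and define
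$$
(Tf)(n)=W_nW_{n+1}f(n+1)\quad(n<N),\qquad (Tf)(N)=f(0).
$$
Let $I_N=\{0,\dots,N\}^k\times\Sigma_N^k$, with the uniform probability. Let $T_j$ be $T$ acting on the variables $(n_j,\sigma_j)$, and put $\partial_j=T_j-1$. The $T_j$ are commuting unitaries on $L_2(I_N)$. The matrix of the moduli of the entries of $T_j$ has norm at most $\sqrt2$, so $\|T_j\|\leq\sqrt2$ on $L_2(I_N;Y)$ for every Banach space $Y$.

For $(n,\sigma)\in I_N$ let $\alpha_{n,\sigma}\in\ell_2(\Sigma_N^k)$ be the row of $W_{n_1}\otimes\dots\otimes W_{n_k}$ with index $\sigma$. It is a unit vector whose modulus is constant on its support, and that support is a product of sets of sizes $2^{n_1},\dots,2^{n_k}$. If $u,u_1,\dots,u_k$ are linear maps from $\ell_2(\Sigma_N^k)$ to a linear space, then $W_nW_{n+1}W_{n+1}=W_n$ gives
\begin{equation}\label{eq:diff}
f(n,\sigma)=\Big(u+\sum_{i}n_iu_i\Big)\alpha_{n,\sigma}
\ \implies\ (\partial_jf)(n,\sigma)=u_j\alpha_{n,\sigma}\ \text{ if }n_j<N.
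\end{equation}

Fix a free ultrafilter on $\N$ and let $\wh Y$ be the ultraproduct of the spaces $L_2(I_N;Y)$. The $T_j$ act on $\wh Y$. Each operator $Y\To Y'$ induces an operator $\wh Y\To\wh{Y'}$, denoted by the same letter, which commutes with the $T_j$. This construction preserves subspaces, quotients and exact sequences. Since $\{n_j=N\}$ has measure $1/(N+1)$, a uniformly bounded sequence of functions supported there is zero in $\wh Y$.

If $H$ is a Hilbert space, then so is $\wh H$, and the $T_j$ are commuting unitaries on it. We write $\Fix\wh H$ for their common fixed space and $P$ for the orthogonal projection onto it. By the mean ergodic theorem the averages
$$
M_r=\prod_{j=1}^k\frac{1+T_j+\dots+T_j^{r-1}}r
$$
converge strongly to $P$ on $\wh H$.

\begin{lemma}\label{lem:D}
For every sequence $(\ref{eq:th})$ the limits $D_j=\lim_r\partial_jM_r^2$ exist in the strong operator topology of $\wh Z$. One has $D_j=\imath B_jP\pi$, where $B_j:\Fix\wh\Hi\To\Fix\wh\Ki$ is the operator given by
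$$
B_j(\pi z)=Py\qquad\text{if $\pi z$ is fixed and }\partial_jz=\imath y.
$$
\end{lemma}

\begin{proof}
If $\pi z$ is fixed, then $\partial_jz\in\ker\pi$. The vector $Py$ depends only on $\pi z$ because $P\partial_j=0$ on $\wh\Ki$. So $B_j$ is well defined and bounded.

We claim that a product $T_{j_m}\cdots T_{j_1}$ has norm at most $C(1+m)$ on $\wh Z$. Let $\|z_0\|\leq1$. As the $T_j$ are unitary on $\wh\Hi$, we can choose uniformly bounded $z_i$ with $\pi z_i=T_{j_i}\pi z_{i-1}$. Then $T_{j_i}z_{i-1}-z_i=\imath y_i$ with $y_i$ uniformly bounded, and
$$
T_{j_m}\cdots T_{j_1}z_0=z_m+\sum_{i=1}^m\imath\,(T_{j_m}\cdots T_{j_{i+1}}y_i).
$$
The claim follows because the $T_j$ are unitary on $\wh\Ki$.

Now $\partial_jM_r$ is $r^{-1}$ times the difference of two convex combinations of products of length at most $kr$. Hence the operators $\partial_jM_r^2$ are uniformly bounded on $\wh Z$, and $\|\partial_j\partial_iM_r^2\|=O(1/r)$. So $\partial_jM_r^2z\to0$ if $z\in\sum_i\partial_i\wh Z$, in which case $P\pi z=0$. If instead $\pi z$ is fixed and $\partial_jz=\imath y$, then $\partial_jM_r^2z=\imath M_r^2y\to\imath Py$. Vectors of these two kinds span a dense subspace of $\wh Z$, since $\Fix\wh\Hi+\sum_i\partial_i\wh\Hi$ is dense in $\wh\Hi$ and $\pi$ is open.
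\end{proof}

The point of the lemma is that $D_j$ can be computed from any exact sequence, but depends only on the Banach space $Z$. Every operator between twisted Hilbert spaces intertwines their $D_j$, and $D_j=0$ for a Hilbertian space.

We now compute $D_j$ on some vectors of $\wh\Ti$. Given uniformly bounded operators $u_N:\ell_2(\Sigma_N^k)\To\Hi^0$, put
\begin{equation}\label{eq:xz}
x_N(n,\sigma)=u_N\alpha_{n,\sigma},\qquad z_N=(\Psi\circ x_N,\,x_N).
\end{equation}
These functions are uniformly bounded in $\Hi$ and in $\Ti$, respectively. We denote the class of $(x_N)$ by $[u]$. By (\ref{eq:diff}), $\partial_jx_N$ vanishes on $\{n_j<N\}$, so $[u]\in\Fix\wh\Hi$. If $z$ is the class of $(z_N)$ and $\chi_j$ is the indicator of $\{n_j<N\}$, then $\pi z=[u]$ and
\begin{equation}\label{eq:dz}
\partial_jz=\imath y,\qquad\text{where $y$ is the class of }\ \chi_j\,\partial_j(\Psi\circ x_N).
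\end{equation}

A \emph{placement} is a sequence of maps $\rho_N:\Sigma_N^k\To\N^k$ such that, for each $j$, the points $\rho_N(\tau)$ and $\rho_N(\tau')$ have the same first $j$ coordinates if and only if $\tau$ and $\tau'$ do. Given a placement and $\xi\in V_k$, define $u_N^\xi e_\tau=e_{\rho_N(\tau)}\otimes\xi$. Let $z(\xi)\in\wh\Ti$ be the vector obtained from $u_N^\xi$ by (\ref{eq:xz}), and put $w(\xi)=\imath[u^\xi]$. The map $w$ is linear and
\begin{equation}\label{eq:norms}
\|z(\xi)\|\leq C_0\|\xi\|,\qquad\|w(\xi)\|\geq\|\xi\|/C_0,
\end{equation}
where $C_0$ depends only on the norm of $\Ti$. We write $b_j=1+\e c_j$.

\begin{lemma}\label{lem:compute}
The following hold in $\wh\Ti$.
\begin{itemize}
\item[(a)] For every placement, $\partial_jz(\xi)=D_jz(\xi)=w(b_j\xi)$.
\item[(b)] If for each $N$ the vectors $u_Ne_\tau$ have pairwise disjoint supports in $\Gamma$, then $\|B_j[u]-[u]\|\leq\frac12\|[u]\|$.
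\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x=u_N^\xi\alpha_{n,\sigma}$. On the support of $x$ we have $m_i^x=2^{-(n_1+\dots+n_i)}\|\xi\|^2$. Therefore
$$
\Psi x=\sum_in_i(1+\e c_i)x=\sum_in_i\,u_N^{b_i\xi}\alpha_{n,\sigma}.
$$
By (\ref{eq:diff}) and (\ref{eq:dz}), $\partial_jz(\xi)=w(b_j\xi)$. This vector is fixed by every $M_r$, so it also equals $D_jz(\xi)$.

(b) We treat separately the contributions of $\Omega$ and $\Phi$ to (\ref{eq:dz}). Put $h_\tau=u_Ne_\tau$ and let $L_N$ be the linear map sending $e_\tau$ to $-h_\tau\log_2\|h_\tau(\cdot)\|^2$. By disjointness,
$$
\Omega(x_N(n,\sigma))=\Big(L_N+\sum_in_iu_N\Big)\alpha_{n,\sigma}+s_N(n,\sigma),
\qquad s_N=x_N\log_2\|x_N(\cdot)\|^2.
$$
The $s_N$ are uniformly bounded and so define some $s\in\wh\Hi$. By (\ref{eq:diff}) the class of $\chi_j\partial_j(\Omega\circ x_N)$ is $[u]+\partial_js$, which $P$ sends to $[u]$.

At a point where $n_j<N$, the value of $T_jf$ is $\beta f(p)+\beta'f(p')$ for two points $p,p'\in I_N$, with $|\beta|=|\beta'|=2^{-1/2}$. Since $x_N=T_jx_N$ at such a point, the value of $\partial_j(\Phi\circ x_N)$ there is
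$$
\Phi(\beta x_N(p))+\Phi(\beta'x_N(p'))-\Phi\big(\beta x_N(p)+\beta'x_N(p')\big).
$$
Its norm is at most $13\cdot2^{-1/2}(\|x_N(p)\|+\|x_N(p')\|)$. Thus the class of $\chi_j\partial_j(\Phi\circ x_N)$ has norm at most $13\sqrt2\,\|[u]\|$, and $13\sqrt2\,\e\leq1/2$.
\end{proof}

\section{Couples and commuting normal operators}

For a $d\times d$ matrix $a$ and an operator $D$ on $Y$, the operator $a\otimes D$ acts on $\ell_2^d(Y)$ by $(y_p)_p\longmapsto(\sum_qa(p,q)Dy_q)_p$.

\begin{definition}
A twisted Hilbert space $Z$ is commutative if there is a constant $C_Z$ such that, for all $k$ and $d$ and all $d\times d$ matrices $a_1,\dots,a_k$,
$$
\Big\|\sum_{j=1}^ka_j\otimes D_j:\ell_2^d(\wh Z)\To\ell_2^d(\wh Z)\Big\|
\leq C_Z\sup_{|t_j|\leq1}\Big\|\sum_{j=1}^kt_ja_j\Big\|.
$$
\end{definition}

This property is preserved by isomorphisms and by finite direct sums.

\begin{proposition}\label{prop:comm}
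Let $(\F,S)$ be an analytic family. Suppose that $X_0$ and the spaces $X_{\lambda_m}$ are uniformly Hilbertian for some sequence of nonzero numbers $\lambda_m\to0$. Then $dX$ is commutative. In particular, every twisted Hilbert space that comes from a couple is commutative.
\end{proposition}

\begin{proof}
The last assertion follows from the first one and (\ref{eq:vertical}). Choose Hilbert norms on $X_0$ and on each $X_{\lambda_m}$ with $\|\cdot\|\leq|\cdot|\leq\kappa\|\cdot\|$. We use the same symbols for the induced norms on $\wh X_0$ and $\wh X_{\lambda_m}$. The plan is to show that $B_j$ is a limit of the normal operators $\partial_j/\lambda_m$.

First we identify the space where the limit is taken. If $|\lambda|\leq1/2$, the infimum in $\|\delta_\lambda f\|=\inf_g\|f-(S-\lambda)g\|$ can be restricted to $\|g\|\leq4\|f\|$. Hence
$$
\big|\,\|\delta_\lambda f\|-\|\delta_0f\|\,\big|\leq4|\lambda|\,\|f\|
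$$
for $f\in\F$, and then also for $f\in\wh\F$. Let $\mathscr G$ be an ultraproduct, over a free ultrafilter, of the Hilbert spaces $(\wh X_{\lambda_m},|\cdot|)$. By the preceding estimate the formula
$$
\psi(\delta_0f)=(\delta_{\lambda_m}f)_m\qquad(f\in\wh\F)
$$
defines a linear map $\psi:\wh X_0\To\mathscr G$ with $\kappa^{-1}|x|\leq|\psi x|\leq\kappa|x|$.

Put $R=6\kappa$. On $\wh X_{\lambda_m}$ let $\Pi_{j,m}$ be the spectral projection of $\partial_j/\lambda_m$ for the set $\{|\zeta|>R\}$, and let $A_{j,m}=(1-\Pi_{j,m})\partial_j/\lambda_m$. Denote by $\Pi_j$ and $A_j$ the induced operators on $\mathscr G$. The $A_j$ have norm at most $R$ and generate a commutative $C^*$-algebra. Evaluating at its characters we get
\begin{equation}\label{eq:normal}
\Big\|\sum_ja_j\otimes A_j\Big\|\leq R\sup_{|t_j|\leq1}\Big\|\sum_jt_ja_j\Big\|.
\end{equation}

Let $B_j$ be the operator on $\Fix\wh X_0$ attached to (\ref{eq:derived}), and take $x=\delta_0f\in\Fix\wh X_0$. Then $\partial_jf=Sg$ for some $g\in\wh\F$ with $\|g\|\leq3\|f\|$, and $B_jx=P\delta_0g$. In particular $|B_jx|\leq3\kappa|x|$. For each $r$ we have $\partial_jM_rf=SM_rg$. Since $\delta_\lambda S=\lambda\delta_\lambda$, it follows that
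$$
(\partial_j/\lambda_m)\,\delta_{\lambda_m}M_rf=\delta_{\lambda_m}M_rg.
$$
Apply $\Pi_{j,m}$ and $1-\Pi_{j,m}$ to this identity and pass to $\mathscr G$, keeping $r$ fixed. As $\delta_0M_rf=x$, we obtain
$$
R\,|\Pi_j\psi x|\leq|\Pi_j\psi M_r\delta_0g|,\qquad A_j\psi x=(1-\Pi_j)\psi M_r\delta_0g.
$$
Letting $r\to\infty$,
$$
R\,|\Pi_j\psi x|\leq|\Pi_j\psi B_jx|,\qquad A_j\psi x=(1-\Pi_j)\psi B_jx.
$$
But $B_j$ maps $\Fix\wh X_0$ into itself with norm at most $R/2$. So the first relation says that the norm of $\Pi_j\psi$ on $\Fix\wh X_0$ is at most half of itself, and it must be zero. The second relation then becomes
$$
\psi B_j=A_j\psi\qquad\text{on }\Fix\wh X_0.
$$
Therefore $\|\sum_ja_j\otimes B_j\|\leq\kappa^2\|\sum_ja_j\otimes A_j\|$. By (\ref{eq:normal}) and Lemma~\ref{lem:D}, $dX$ is commutative with constant $6\kappa^4\|S\|$, which does not depend on $k$.
\end{proof}

Part (b) of the Theorem is now a consequence of the following.

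\begin{proposition}\label{prop:not}
If $Z$ is a commutative twisted Hilbert space, then the finite-dimensional subspaces of $\Ti$ are not uniformly isomorphic to subspaces of quotients of $Z$.
\end{proposition}

\begin{proof}
Assume they are, with constant $C$. Fix $k$ and a placement. Let $\xi_1,\dots,\xi_d$ be the standard basis of $V_k$ and put $\mathbf z=(z(\xi_p))_{p\leq d}$. By Lemma~\ref{lem:compute}(a) and the symmetry of $c_j$, the $p$-th entry of $(\sum_jc_j\otimes D_j)\mathbf z$ is
$$
w\Big(\sum_jb_jc_j\xi_p\Big)=w\Big(\e k\,\xi_p+\sum_jc_j\xi_p\Big).
$$
So (\ref{eq:cliff}) and (\ref{eq:norms}) give
\begin{equation}\label{eq:lower}
\Big\|\Big(\sum_jc_j\otimes D_j\Big)\mathbf z\Big\|\geq\frac{\e k-\sqrt k}{C_0}\,\sqrt d,
\qquad\|\mathbf z\|\leq C_0\sqrt d.
\end{equation}

Let $F_N\subset\Ti$ be the span of the values of the $N$-th functions (\ref{eq:xz}) representing $z(\xi_1),\dots,z(\xi_d)$. It is finite-dimensional, hence $C$-isomorphic to $Y_N/Y'_N$ for some closed subspaces $Y'_N\subset Y_N\subset Z$. Forming ultraproducts of the corresponding spaces $L_2(I_N;\cdot)$ we obtain closed subspaces $\mathbf F\subset\wh\Ti$ and $\mathbf Y'\subset\mathbf Y\subset\wh Z$, invariant under the $T_j$. We also obtain a $C$-isomorphism between $\mathbf F$ and $\mathbf Y/\mathbf Y'$ that intertwines the $T_j$.

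The $D_j$ are strong limits of the same polynomials in $T_1,\dots,T_k$ on $\wh\Ti$ and on $\wh Z$. Hence they too leave these subspaces invariant and are intertwined by that isomorphism. By the commutativity of $Z$ and (\ref{eq:cliff}), the norm of $\sum_jc_j\otimes D_j$ on $\ell_2^d(\mathbf F)$ is at most $CC_Z\sqrt{2k}$. As $\mathbf z\in\ell_2^d(\mathbf F)$, this contradicts (\ref{eq:lower}) for large $k$.
\end{proof}

To include centralizers we use Kalton's result \cite[Section 7, especially Theorem 7.6]{k92} in the following form. Up to a bounded map, every centralizer on $\ell_2$ or $L_2$ is a linear combination of two maps, each of which generates the sequence (\ref{eq:derived}) of a couple.

\begin{corollary}
$\Ti$ cannot be obtained by taking finite direct sums, subspaces, quotients and isomorphic copies, starting from the twisted Hilbert spaces that come from couples or are generated by centralizers on $\ell_2$ or $L_2$. In particular, it is not isomorphic to the space generated by a finite sum $\sum_iv_i\phi_iu_i$, where the $\phi_i$ generate spaces of those kinds and $u_i,v_i$ are Hilbert space operators.
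\end{corollary}

\begin{proof}
Suppose $\phi_i$ generates $Z_i$. The space generated by $\sum_iv_i\phi_iu_i$ is a quotient of
$$
\Big\{(y,(z_i),x)\in\Ki\oplus\bigoplus_iZ_i\oplus\Hi:\ \pi z_i=u_ix\text{ for all }i\Big\}.
$$
Indeed, writing $z_i=(y_i,u_ix)$, the quotient map sends $(y,(z_i),x)$ to $(y+\sum_iv_iy_i,x)$. By this remark and Kalton's result, all the spaces in the statement are isomorphic to subspaces of quotients of finite direct sums of Hilbert spaces and spaces coming from couples. Such direct sums are commutative, and Proposition~\ref{prop:not} applies.
\end{proof}

\section{Analytic families and second derivatives}

The hypothesis of Proposition~\ref{prop:comm} fails when the Hilbert space is an isolated member of the family, and then anything can happen. The next construction is the familiar degeneration of an extension into a direct sum; compare \cite{ko}. It proves the last assertion of the Theorem.

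\begin{proposition}\label{prop:stable}
For every sequence $(\ref{eq:th})$ the space $Z\oplus\Ki\oplus\Hi$ comes from a family.
\end{proposition}

\begin{proof}
Let $\F$ be the space of bounded analytic functions $(f,h)$ from the unit disc to $Z\oplus\Hi$ such that $\pi f(\zeta)=\zeta h(\zeta)$, with the supremum norm. Let $S$ be multiplication by $\zeta$. Then $S\F$ and $S^2\F$ consist of the elements of $\F$ vanishing at $0$ to first and second order. Since $h(0)=\pi f'(0)$, they are the kernels of the operators
$$
(f,h)\longmapsto(f(0),h(0))\in\imath[\Ki]\oplus\Hi,\qquad
(f,h)\longmapsto(f(0),f'(0),h'(0))\in\imath[\Ki]\oplus Z\oplus\Hi.
$$
Both are onto, as one sees by taking $f=\imath y+\zeta z+\zeta^2z'$ and $h=\pi z+\zeta\pi z'$.
\end{proof}

So a space as in part (a) of the Theorem must have no complemented copy of $\ell_2$. This is the reason for the summand $\Omega$ in $\Psi$.

\begin{lemma}\label{lem:compact}
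If $v$ is an operator from $\Ti$ to a Hilbert space, then $v\imath$ is compact.
\end{lemma}

\begin{proof}
Suppose not. By the spectral theorem, after composing $v$ with a further operator we may assume that $v\imath$ is an orthogonal projection of infinite rank on $\Hi$. Take $k=1$. A gliding hump argument gives, for each $N$, disjointly supported unit vectors $u_Ne_\tau\in\Hi^0$ such that $\|v\imath u_N-u_N\|\leq1/N$. Then $\|[u]\|=1$ and $v\imath[u]=[u]$. Lemma~\ref{lem:compute}(b) yields $\|v\imath B_1[u]\|\geq1/2$. But $v\imath B_1P\pi=vD_1=0$, because $v$ takes values in a Hilbert space.
\end{proof}

From now on we assume that $\Ti$ comes from a family and look for a contradiction. Thus there is a surjection $q:\F\To\Ti$ with kernel $S^2\F$, where $\F/S\F$ is Hilbertian. Let $E$ be the operator on $\Ti$ defined by $Eq=qS$. Then
$$
\ker E=\ran E=qS\F,
$$
and the same holds in $\wh\Ti$. Since $E$ factors through $\F/S\F$, the operator $E\imath:\Hi\To\Ti$ is compact by Lemma~\ref{lem:compact}, and $ED_j=D_jE=0$. We take $k=3$.

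\begin{lemma}\label{lem:vanish}
For every placement, if $y\in\wh\Ti$ and $\xi\in V_3$ satisfy $Ey=w(\xi)$, then $D_1y=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compute}(a), $w(\xi)=D_1z(b_1^{-1}\xi)$ belongs to $\ker E=\ran E$ for every $\xi$. As $D_j$ vanishes on $\ker E$, we can define linear maps $\beta_j:V_3\To\wh\Ti$ by
$$
\beta_j(\xi)=D_jy\qquad\text{if }Ey=w(\xi).
$$
Given $\xi$, write $z(\xi)=qf$. Then $q\partial_jf=w(b_j\xi)\in qS\wh\F$, so $\partial_jf=Sg_j$ for some $g_j\in\wh\F$, and $Eqg_j=w(b_j\xi)$. The $\partial_j$ commute and $S$ is injective, hence $\partial_ig_j=\partial_jg_i$. Applying $M_r^2q$ and letting $r\to\infty$ we get $D_iqg_j=D_jqg_i$. This means that
$$
\beta_ib_j=\beta_jb_i\qquad(1\leq i,j\leq3).
$$
Taking $i=1$ gives $\beta_j=\beta_1b_jb_1^{-1}$. The case $i=2$, $j=3$ then reads
$$
\beta_1\,(b_2b_1^{-1}b_3-b_3b_1^{-1}b_2)=0.
$$
Using $b_1^{-1}=(1-\e c_1)/(1-\e^2)$ and anticommutation, one finds
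\begin{align*}
b_2b_1^{-1}b_3-b_3b_1^{-1}b_2
&=\frac{2\e^2}{1-\e^2}\,(c_1c_2+c_2c_3+c_3c_1+\e\,c_1c_2c_3)\\
&=\frac{2\e^2}{1-\e^2}\,c_1c_2c_3\,(c_1+c_2+c_3+\e).
\end{align*}
This matrix is invertible, because $(c_1+c_2+c_3)^2=3$. Hence $\beta_1=0$.
\end{proof}

\begin{proof}[Proof of part {\rm(a)} of the Theorem]
Fix a unit vector $\xi\in V_3$. We construct a placement and a vector $y$ that contradict Lemma~\ref{lem:vanish}. The positive constants $c,C_1,C_2$ below depend only on $\Ti$ and $E$. We use that $\Ti$ is reflexive, being an extension of reflexive spaces, and we begin with an observation.
\begin{itemize}
\item[($*$)] Let $(g_r)$ be weakly null in $\Ti$, with $\|\pi g_r\|\leq\eta$. Then, along a subsequence, there are $g'_r\in\Ti$ such that $\pi g'_r=\pi g_r$, $\|g'_r\|\leq C_1\eta$ and $\|E(g_r-g'_r)\|\to0$.
\end{itemize}
To see this, choose preimages of the $\pi g_r$ of norm at most $C_1\eta/2$. Pass to a weakly convergent subsequence and subtract its limit, which lies in $\ker\pi$. Then $g_r-g'_r$ is weakly null in $\imath[\Hi]$, where $E$ is compact.

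Fix $s,t\in\N$ and put $a_r=\imath(e_{(s,t,r)}\otimes\xi)$. The compactness of $E\imath$ gives $Ea_r\to0$. Since $\ran E=\ker E$ is closed, there are vectors $g_r$, bounded independently of $s$ and $t$, such that $Eg_r-a_r\to0$. Pass to a weakly convergent subsequence. Its limit lies in $\ker E$, and after subtracting it we may assume that $(g_r)$ is weakly null. Passing to a further subsequence and adding a null sequence, we may also assume that the $\pi g_r$ have finite, pairwise disjoint supports. The norms $\|a_r\|$ are bounded below, so ($*$) shows that $\|\pi g_r\|\geq c$ for all large $r$ in the subsequence.

Thus for each $(s,t)$ we have an infinite set $J_{s,t}\subset\N$ and a weakly null sequence $(g_{(s,t,r)})_{r\in J_{s,t}}$. Its images under $\pi$ have finite, disjoint supports, and
\begin{equation}\label{eq:g}
c\leq\|\pi g_{(s,t,r)}\|\leq C_2,\qquad
\lim_{r\in J_{s,t}}\|Eg_{(s,t,r)}-\imath(e_{(s,t,r)}\otimes\xi)\|=0.
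\end{equation}

Now fix $N$ and identify $\Sigma_N$ with $\{1,\dots,2^N\}$. Given $m$, we choose successively distinct integers $r(\tau)\geq m$ with $r(\tau)\in J_{\tau_1,\tau_2}$, for $\tau\in\Sigma_N^3$, and we put $\rho^m(\tau)=(\tau_1,\tau_2,r(\tau))$. This can be done so that the vectors $\pi g_{\rho^m(\tau)}$ have pairwise disjoint supports. Define $G_m:\ell_2(\Sigma_N^3)\To\Ti$ by $G_me_\tau=g_{\rho^m(\tau)}$. By disjointness,
$$
c\|\alpha\|\leq\|\pi G_m\alpha\|\leq C_2\|\alpha\|\qquad\text{for all }\alpha.
$$
For each $(n,\sigma)\in I_N$ the sequence $(G_m\alpha_{n,\sigma})_m$ is weakly null. Apply ($*$) to these finitely many sequences in turn, and use (\ref{eq:g}). We find one value of $m$ and a function $y_N:I_N\To\Ti$ such that, with $\rho_N=\rho^m$ and $u_N=\pi G_m$,
$$
\|y_N(n,\sigma)\|\leq C_1C_2,\quad
\pi y_N(n,\sigma)=u_N\alpha_{n,\sigma},\quad
\|Ey_N(n,\sigma)-\imath u_N^\xi\alpha_{n,\sigma}\|\leq\frac1N
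$$
for all $(n,\sigma)\in I_N$.

The maps $\rho_N$ form a placement. The class $y$ of $(y_N)$ satisfies $Ey=w(\xi)$ and $\pi y=[u]$, where $\|[u]\|\geq c$ and $u$ is as in Lemma~\ref{lem:compute}(b). Hence $D_1y=\imath B_1[u]\neq0$, contradicting Lemma~\ref{lem:vanish}.
\end{proof}

To sum up, analytic families produce every twisted Hilbert space up to a Hilbert summand, and that summand cannot always be removed. Couples and centralizers do not produce them all even up to subspaces and quotients. There remains an intermediate case. Three spaces distributed on arcs of the circle suffice for any centralizer on $L_2$ \cite{k92}, while the family of Proposition~\ref{prop:stable} varies continuously along the circle.

\begin{question}
Is every twisted Hilbert space isomorphic to a subspace of a quotient of one that comes from a family taking only finitely many boundary values, each on an arc?
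\end{question}

\end{document}
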